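\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimuB}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\dimAs}[1]{\dim_{\mathrm A}^{#1}}
\newcommand{\dimuAs}[1]{\overline{\dim}{}_{\mathrm A}^{\,#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}

\title[A short proof of Assouad interpolation]
{A short proof of interpolation for generalized Assouad dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

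\begin{document}

\begin{abstract}
Banaji, Rutar \& Troscheit proved that every number $\alpha$ with
$\dimuB F<\alpha\leq\dimA F$ is a $\phi$-Assouad dimension of the bounded doubling
metric space $F$. We give a one-page proof from the definitions. The function $\phi$
comes from a single explicit supremum, with no case distinctions and no inductive
choice of scales, and the doubling assumption is not needed.

We also give a short proof of their formula for the $\phi$-Assouad dimensions of
Galton--Watson trees, and extend it to all dimension functions.
\end{abstract}

\maketitle

\section{Introduction}
The box dimension measures the size of a set as a whole, while the Assouad dimension,
which originates in embedding theory \cite{Assouad}, measures its thickest parts. When
the two differ, one would like to know which pairs of scales are responsible.

Let $F$ be a non-empty, totally bounded metric space; every non-empty bounded doubling
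space is of this kind. For $A\subseteq F$, let $N_r(A)$ be the least number of open
$r$-balls of $F$ which cover $A$. The upper box dimension is
$\dimuB F=\limsup_{r\to0}\log N_r(F)/\log(1/r)$. The \emph{Assouad dimension}
$\dimA F$ is the infimum of those $s$ for which there is a constant $C$ such that
\begin{equation}\label{e:cover}
    \sup_{x\in F}N_r\bigl(B(x,R)\bigr)\leq C\Bigl(\frac Rr\Bigr)^s
\end{equation}
whenever $0<r\leq R<1$.

\subsection{Generalized Assouad dimensions}
Fraser \& Yu \cite{FY} obtained the Assouad spectrum by requiring \eqref{e:cover} only
when $r=R^{1/\theta}$. The spectrum can stay well below $\dimA F$, and they proposed
allowing other relations between the two scales. The resulting theory was developed by
Garc\'ia, Hare \& Mendivil \cite{GHM}. We follow the conventions of \cite{BRT}; in
particular, monotonicity is always meant in the weak sense.

\begin{definition}
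    A \emph{dimension function} is a map $\phi\colon(0,1)\to(0,\infty)$ such that, as
    $R$ decreases to $0$, the value $\phi(R)$ decreases and $\phi(R)\log(1/R)$
    increases to infinity.

    The \emph{$\phi$-Assouad dimension} $\dimAs\phi F$ is defined in the same way as
    $\dimA F$, with \eqref{e:cover} required only for $r=R^{1+\phi(R)}$. The
    \emph{upper $\phi$-Assouad dimension} $\dimuAs\phi F$ is defined by requiring
    \eqref{e:cover} for all $r\leq R^{1+\phi(R)}$.
\end{definition}

Clearly $\dimAs\phi F\leq\dimuAs\phi F\leq\dimA F$.

\subsection{Main result for general sets}
Our main purpose is to give a short proof of the interpolation theorem of Banaji,
Rutar \& Troscheit \cite[\S1.3]{BRT}. Their statement is the existence assertion below,
for bounded doubling spaces.

\begin{itheorem}\label{it:main}
    Let $F$ be a non-empty, totally bounded metric space, and let $\alpha$ be a real
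    number with $\dimuB F<\alpha\leq\dimA F$. Then there is a dimension function $\phi$
    such that
    \begin{equation*}
        \dimuAs\phi F=\dimAs\phi F=\alpha.
    \end{equation*}
    One may take
    \begin{equation}\label{e:explicit}
        \phi(R)=\sup\left\{\frac{\log(\rho/r)}{\log(1/\min\{R,\rho\})}:
        0<r<\rho<1,\ \sup_{x\in F}N_r\bigl(B(x,\rho)\bigr)\geq
        \Bigl(\frac\rho r\Bigr)^{\alpha}\right\}.
    \end{equation}
\end{itheorem}

The only earlier proof that we know of is the one in \cite[\S2.3]{BRT}, which has three
cases. Values reached by the Assouad spectrum are handled using the theory of that
spectrum. The value $\dimA F$ is the subject of a separate theorem. For the remaining
values, $\phi$ is built from three inductively chosen sequences of parameters, so that
$\phi(R)$ and $\phi(R)\log(1/R)$ are constant on alternating intervals.

We replace all three cases by one observation. Call a pair of scales \emph{thick} if it
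satisfies the inequality in \eqref{e:explicit}, and take the smallest $\phi$ for which
every thick pair has $r\geq\rho^{1+\phi(\rho)}$. No thick pair lies beyond the curve
$r=R^{1+\phi(R)}$, which gives the upper bound. By minimality, thick pairs come close
to this curve at arbitrarily small scales, which gives the lower bound. The proof is in
\S\ref{ss:proof}.

The tools are standard. In logarithmic coordinates, dimension functions become
quasiconcave functions, and \eqref{e:explicit} becomes the least quasiconcave majorant
familiar from the interpolation of operators (for quasiconcave functions, see
\cite[Chapter~2, \S5]{BS}). Our function $\beta$ below is, up to a change of variables,
the two-scale branching function of Orgov\'anyi \& Rutar \cite{OR}, who also use suprema
of minimal extensions, for a different approximation problem. Lemma~\ref{l:thick} is the
usual subadditivity argument, and covers are iterated in the same way in
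\cite[\S2.1]{BRT}. The new step is the use of the majorant in Lemma~\ref{l:majorant}.

\subsection{Main result for branching processes}
The principal example in \cite{BRT} also has a short treatment, independent of
Theorem~\ref{it:main}. Let $\cT$ be a Galton--Watson tree whose offspring number has
mean $m>1$ and largest possible value $N<\infty$. Its boundary $\partial\cT$ is the set
of infinite paths from the root, with the metric $d(x,y)=e^{-|x\wedge y|}$, where
$|x\wedge y|$ is the level of the last common vertex. Put
\begin{equation*}
    \kappa=1-\frac{\log m}{\log N}\qquad\text{and}\qquad
    \psi(R)=\frac{\log\log(1/R)}{\log(1/R)}.
\end{equation*}

\begin{itheorem}\label{it:tree}
    Almost surely on non-extinction, every dimension function $\phi$ satisfies
    \begin{equation*}
        \dimuAs\phi\partial\cT=\dimAs\phi\partial\cT
        =\log m+\kappa\min\Bigl\{\log N,\ \limsup_{R\to0}\frac{\psi(R)}{\phi(R)}\Bigr\}.
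    \end{equation*}
\end{itheorem}

When $\psi/\phi$ has a limit in $[0,\infty]$, this is the formula proved in
\cite[\S3.4]{BRT}, which sharpened bounds of Troscheit \cite{Troscheit}. That proof uses
a large deviations theorem, a Borel--Cantelli lemma for trees, and general results
comparing different dimension functions. In \S\ref{s:tree} we instead find all the
two-scale covering numbers up to a constant factor, using the first Borel--Cantelli
lemma for both bounds.

The outline of that argument comes from \cite[\S3]{Troscheit} and \cite[\S3]{BRT}: an
exponential moment and a union bound in one direction, and full branching followed by
average growth in the other. What shortens it is to split each subtree at the same
depth, $\log_N k+O(1)$ for a subtree at level $k$, in both directions.

\section{Interpolation for general sets}
\subsection{Logarithmic coordinates}
For $u>0$ and $h>0$, write $R=e^{-u}$ and $r=e^{-u-h}$, and set
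\begin{equation*}
    \beta(u,h)=\log\sup_{x\in F}N_{e^{-u-h}}\bigl(B(x,e^{-u})\bigr).
\end{equation*}
This is the logarithm of a positive integer, and it is increasing in $h$. Refining each
ball of a cover gives
\begin{equation}\label{e:subadd}
    \beta(u,h+h')\leq\beta(u,h)+\beta(u+h,h').
\end{equation}

Under the substitution $g(u)=u\,\phi(e^{-u})$, dimension functions correspond exactly to
the functions $g\colon(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e:gap}
    g(u)\text{ increases to infinity}\qquad\text{and}\qquad g(u)/u\text{ decreases}.
\end{equation}
The dimensions $\dimA F$, $\dimuAs\phi F$ and $\dimAs\phi F$ are the infima of those $s$
for which $\beta(u,h)-sh$ is bounded above, respectively, over all pairs $(u,h)$, over
the pairs with $h\geq g(u)$, and over the pairs with $h=g(u)$.

\subsection{Recovering the interpolation}\label{ss:proof}
Fix a real number $\alpha$ with $0\leq\alpha\leq\dimA F$. A pair $(v,h)$ is \emph{thick}
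if $\beta(v,h)\geq\alpha h$. We first check that there are enough thick pairs, even when
$\alpha=\dimA F$.

\begin{lemma}\label{l:thick}
    For every $h>0$ there is a $v>0$ such that $(v,h)$ is thick.
\end{lemma}
\begin{proof}
    Otherwise the integers $e^{\beta(v,h)}$, for $v>0$, are all less than $e^{\alpha h}$,
    so the largest of them is $e^{th}$ with $0\leq t<\alpha$. By monotonicity and
    \eqref{e:subadd}, for all $u,H>0$,
    \begin{equation*}
        \beta(u,H)\leq\lceil H/h\rceil\,th\leq tH+th.
    \end{equation*}
    Hence $\dimA F\leq t<\alpha$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:majorant}
    Let $E$ be a set of thick pairs $(v,h)$ on which $h$ is unbounded, and suppose that
    $h\leq K(1+v)$ on $E$ for some constant $K$. Then
    \begin{equation}\label{e:majorant}
        g(u)=\sup_{(v,h)\in E}h\min\{1,u/v\}
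    \end{equation}
    satisfies \eqref{e:gap}, and the corresponding dimension function has
    $\dimAs\phi F\geq\alpha$.
\end{lemma}
\begin{proof}
    Each term of the supremum is positive, is at most $K(1+u)$, increases with $u$, and
    decreases after division by $u$. So the same is true of $g$. Also $g(v)\geq h$ for
    every $(v,h)\in E$, so $g$ is unbounded. This proves \eqref{e:gap}.

    Fix $\lambda\in(0,1)$. Given $u>0$, choose $(v,h)\in E$ whose term in
    \eqref{e:majorant} is at least $\lambda g(u)$. Then
    \begin{equation*}
        h\min\{1,u/v\}\geq\lambda g(u)\geq\lambda g(v)\min\{1,u/v\},
    \end{equation*}
    where the second inequality follows from \eqref{e:gap}. Thus
    $\lambda g(v)\leq h\leq g(v)$, and since $(v,h)$ is thick,
    \begin{equation*}
        \beta(v,g(v))\geq\beta(v,h)\geq\alpha h\geq\lambda\alpha\,g(v).
    \end{equation*}
    Here $g(v)\geq h\geq\lambda g(u)$ can be made arbitrarily large by the choice of
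    $u$. Therefore $\dimAs\phi F\geq\lambda\alpha$. Now let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{it:main}]
    Let $E$ be the set of all thick pairs. By Lemma~\ref{l:thick}, $h$ is unbounded on
    $E$. Choose $s$ with $\dimuB F<s<\alpha$. There is a constant $c$ such that, for all
    $v,h>0$,
    \begin{equation}\label{e:box}
        \beta(v,h)\leq\log N_{e^{-v-h}}(F)\leq c+s(v+h).
    \end{equation}
    So $(\alpha-s)h\leq c+sv$ on $E$, and Lemma~\ref{l:majorant} applies. It gives a
    dimension function $\phi$ with $\dimAs\phi F\geq\alpha$. Dividing \eqref{e:majorant}
    by $u$ shows that $\phi$ is the function \eqref{e:explicit}.

    If $h>g(u)$, then $(u,h)\notin E$, which means that $\beta(u,h)<\alpha h$. Since
    $\beta$ is increasing in $h$, it follows that $\beta(u,h)\leq\alpha h$ for all
    $h\geq g(u)$. Hence $\alpha\leq\dimAs\phi F\leq\dimuAs\phi F\leq\alpha$.
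\end{proof}

\subsection{Further properties}
The proof of Theorem~\ref{it:main} is complete. We record two complements.

\begin{remark}
    The function \eqref{e:explicit} decreases pointwise as $\alpha$ increases, and it
    satisfies \eqref{e:cover} for $r\leq R^{1+\phi(R)}$ with $s=\alpha$ and $C=1$.
    It may be unbounded as $R\to1$, which the definition permits. To make it bounded,
    replace $g(u)$ by $ug(1)$ for $u<1$. The upper bound then follows for $u<1$ from
    \eqref{e:box}. The lower bound is unaffected, since $v\to\infty$ along the pairs
    chosen in Lemma~\ref{l:majorant}.
\end{remark}

It is also shown in \cite[\S2.3]{BRT} that the Assouad dimension can be attained with
$R/r$ tending to infinity as slowly as one likes. This follows by applying
Lemma~\ref{l:majorant} to a sparser set of thick pairs.

\begin{proposition}
    Suppose that $\dimA F<\infty$, and let $w\colon(0,1)\to(0,1)$ satisfy $w(R)/R\to0$
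    as $R\to0$. Then there is a dimension function $\phi$ such that
    $R^{1+\phi(R)}\geq w(R)$ for all small $R$ and
    $\dimAs\phi F=\dimuAs\phi F=\dimA F$.
\end{proposition}
\begin{proof}
    Take $\alpha=\dimA F$. In Lemma~\ref{l:thick} we may require $v\geq a$ for any given
    $a>0$. Indeed, if this fails then the same proof gives $\beta(u,H)\leq tH+th$ for
    $u\geq a$, while $\beta(u,H)\leq\log N_{e^{-a}}(F)+\beta(a,H)$ for $u<a$, and we
    reach the same contradiction.

    Let $G(u)=\log\bigl(e^{-u}/w(e^{-u})\bigr)$, which tends to infinity. For each
    integer $n\geq1$, choose $a_n\geq1$ such that $G\geq n$ on $[a_n,\infty)$, and then a
    thick pair $(v_n,n)$ with $v_n\geq na_n$. Apply Lemma~\ref{l:majorant} to these
    pairs, with $K=1$. The term $n\min\{1,u/v_n\}$ is at most $1$ if $u\leq a_n$, and at
    most $n\leq G(u)$ if $u\geq a_n$. Thus $g\leq G$ on $[a_1,\infty)$, as required.
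\end{proof}

\section{Galton--Watson trees}\label{s:tree}
\subsection{Preliminaries}
Let $X$ be the offspring number, $f$ its generating function, and $q<1$ the extinction
probability. Let $Z_n$ be the size of generation $n$, and put $W_n=Z_n/m^n$. We use two
textbook facts.
\begin{enumerate}
    \item Conditioned on non-extinction, the vertices with an infinite line of descent
        form a Galton--Watson tree with generating function
        $\bigl(f(q+(1-q)s)-q\bigr)/(1-q)$ \cite[Chapter~I, \S12]{AN}.
    \item Since $X$ has finite variance, the martingale $W_n$ converges almost surely to
        a finite limit, which vanishes with probability $q$ \cite[Chapter~I, \S6]{AN}.
\end{enumerate}
The tree in (1) has the same boundary as $\cT$, the same $m$ and $N$, and no leaves. We
may therefore assume that $X\geq1$. Then (2) gives
\begin{equation}\label{e:W}
    0<\inf_nW_n\leq\sup_nW_n<\infty\qquad\text{almost surely}.
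\end{equation}

The following moment bound is well known (see \cite{Athreya}); we include the proof.

\begin{lemma}\label{l:moment}
    There is a $\theta>0$ such that $\E\exp(\theta W_n)\leq e$ for all $n\geq0$.
\end{lemma}
\begin{proof}
    Since $0\leq X\leq N$, Hoeffding's lemma \cite{Hoeffding} gives
    $\E e^{sX}\leq\exp(ms+N^2s^2/8)$. Taking $s=t/m^{n+1}$ with $0<t\leq1$ and
    conditioning on $Z_n$, we obtain
    \begin{equation*}
        \E\exp(tW_{n+1})\leq\E\exp\bigl(t(1+N^2m^{-n})W_n\bigr).
    \end{equation*}
    With $t_n=\prod_{i=0}^{n-1}(1+N^2m^{-i})^{-1}$, it follows that
    $\E\exp(t_nW_n)\leq\E\exp(W_0)=e$. Take $\theta=\inf_n t_n$, which is positive
    because $m>1$.
\end{proof}

\subsection{The largest subtree at each level}
For a vertex $v$, let $Z_n(v)$ be its number of descendants $n$ generations later. Let
$M(k,n)$ be the maximum of $Z_n(v)$ over the vertices $v$ at level $k$.

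\begin{proposition}\label{p:max}
    Almost surely there is a $C\geq1$ such that, for all $k\geq1$ and $n\geq0$,
    \begin{equation*}
        C^{-1}\min\{N^n,k^\kappa m^n\}\leq M(k,n)\leq C\min\{N^n,k^\kappa m^n\}.
    \end{equation*}
\end{proposition}
\begin{proof}
    We have $Z_{k+n}/Z_k\leq M(k,n)\leq Z_{k+n}$, so \eqref{e:W} takes care of any finite
    set of values of $k$. It remains to treat large $k$. Note that $N/m=N^\kappa$.

    \smallskip\noindent\emph{Upper bound.}
    Let $j=\lceil\log_Nk\rceil$, so that $k\leq N^j\leq Nk$. For $n\geq j$, given the
    first $j$ generations, $m^jW_n$ is a sum of at most $N^j$ independent copies of
    $W_{n-j}$. By Lemma~\ref{l:moment}, the submartingale
    $\bigl(\exp(\theta m^jW_n)\bigr)_{n\geq j}$ therefore has expectation at most
    $\exp(N^j)$. With $A=2+\log N$, Doob's maximal inequality gives
    \begin{equation*}
        \Prob\Bigl(\sup_{n\geq j}\theta m^jW_n>AN^j\Bigr)
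        \leq\exp\bigl((1-A)N^j\bigr)\leq e^{-k}N^{-k}.
    \end{equation*}
    Apply this to the subtrees at level $k$, of which there are at most $N^k$. By the
    Borel--Cantelli lemma, almost surely for all large $k$ and all $n\geq j$,
    \begin{equation*}
        M(k,n)\leq\frac A\theta\Bigl(\frac Nm\Bigr)^jm^n
        \leq\frac A\theta(Nk)^\kappa m^n.
    \end{equation*}
    Trivially $M(k,n)\leq N^n$ for all $n$, and for $n<j$ we have
    $N^n\leq(N/m)^jm^n\leq(Nk)^\kappa m^n$. This proves the upper bound.

    \smallskip\noindent\emph{Lower bound.}
    Let $p=\Prob(X=N)$. By \eqref{e:W}, there is a $c>0$ with
    $b=\Prob(\inf_nW_n\geq c)>0$. Fix $\delta>0$ such that $(pb)^\delta\geq m^{-1/2}$.
    For $k\geq1/\delta$, now let $j=\lfloor\log_N(\delta k)\rfloor$. Call a vertex $v$ at
    level $k$ \emph{good} if $Z_j(v)=N^j$ and each of these $N^j$ descendants $v'$ has
    $Z_n(v')\geq cm^n$ for all $n$. Given the first $k$ generations, the vertices at
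    level $k$ are good independently, each with probability
    \begin{equation*}
        p^{1+N+\dots+N^{j-1}}b^{N^j}\geq(pb)^{N^j}\geq m^{-k/2}.
    \end{equation*}
    Hence
    \begin{equation*}
        \Prob\bigl(Z_k\geq m^{3k/4}\text{ and no vertex at level $k$ is good}\bigr)
        \leq\exp(-m^{k/4}).
    \end{equation*}
    By the Borel--Cantelli lemma and \eqref{e:W}, almost surely every large level
    contains a good vertex $v$. Such a vertex has $Z_n(v)=N^n$ for $n\leq j$, and
    \begin{equation*}
        Z_n(v)\geq cN^jm^{n-j}\geq c(\delta k/N)^\kappa m^n\qquad\text{for }n\geq j.
        \qedhere
    \end{equation*}
\end{proof}

\subsection{The dimension formula}
What remains is deterministic.

\begin{proof}[Proof of Theorem~\ref{it:tree}]
    Fix a tree satisfying Proposition~\ref{p:max}, and take $F=\partial\cT$. The open
    balls of radius $e^{-u}$ correspond to the vertices at level $\lfloor u\rfloor+1$, so
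    $\beta(u,h)=\log M\bigl(\lfloor u\rfloor+1,\lfloor u+h\rfloor-\lfloor u\rfloor\bigr)$.
    Since $\log N=\log m+\kappa\log N$, uniformly in $u,h>0$,
    \begin{equation}\label{e:beta-tree}
        \beta(u,h)=h\log m+\kappa\min\{h\log N,\log(1+u)\}+O(1).
    \end{equation}
    Let $\phi$ be any dimension function, put $g(u)=u\,\phi(e^{-u})$, and set
    \begin{equation*}
        a=\min\Bigl\{\log N,\ \limsup_{u\to\infty}\frac{\log(1+u)}{g(u)}\Bigr\}
        =\min\Bigl\{\log N,\ \limsup_{R\to0}\frac{\psi(R)}{\phi(R)}\Bigr\}.
    \end{equation*}
    Since $g(u)\to\infty$, taking $h=g(u)$ in \eqref{e:beta-tree} gives
    $\dimAs\phi\partial\cT\geq\log m+\kappa a$.

    Conversely, let $a'>a$. Either $a'>\log N$, or $\log(1+u)\leq a'g(u)+O(1)$ for all
    $u>0$. In both cases the minimum in \eqref{e:beta-tree} is at most $a'h+O(1)$ whenever
    $h\geq g(u)$. Hence $\dimuAs\phi\partial\cT\leq\log m+\kappa a'$, and we let $a'$
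    decrease to $a$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Assouad}
P.~Assouad, \emph{Espaces m\'etriques, plongements, facteurs},
Th\`ese de doctorat, Universit\'e de Paris XI, Orsay, 1977.

\bibitem{Athreya}
K.~B. Athreya, \emph{Large deviation rates for branching processes. I. Single type case},
Ann. Appl. Probab. \textbf{4} (1994), 779--790.

\bibitem{AN}
K.~B. Athreya and P.~E. Ney, \emph{Branching processes}, Springer, 1972.

\bibitem{BRT}
A.~Banaji, A.~Rutar and S.~Troscheit,
\emph{Interpolating with generalized Assouad dimensions}, arXiv:2308.12975.

\bibitem{BS}
C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press, 1988.

\bibitem{FY}
J.~M. Fraser and H.~Yu,
\emph{New dimension spectra: finer information on scaling and homogeneity},
Adv. Math. \textbf{329} (2018), 273--328.

\bibitem{GHM}
I.~Garc\'ia, K.~E. Hare and F.~Mendivil, \emph{Intermediate Assouad-like dimensions},
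J. Fractal Geom. \textbf{8} (2021), 201--245.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{OR}
V.~Orgov\'anyi and A.~Rutar,
\emph{Two-scale branching functions and inhomogeneous attractors}, arXiv:2510.07013.

\bibitem{Troscheit}
S.~Troscheit, \emph{Assouad spectrum thresholds for some random constructions},
Canad. Math. Bull. \textbf{63} (2020), 434--453; arXiv:1906.02555.
\end{thebibliography}

\end{document}
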